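\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lu}{Lu}
\DeclareMathOperator{\LLu}{\mathbf{Lu}}
\DeclareMathOperator{\G}{G}

\begin{document}

\title{A Rank One Recursion for Iwahori Whittaker Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
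We give a short proof of Naprienko's formula, which expresses the Iwahori Whittaker functions on metaplectic covers of the general linear group as sums over colored Lusztig data. We remove one variable from the Jacquet integral at a time and show that what remains is an integral of the same kind. The Gauss sums come from a symmetry of the integrand, and the rest comes from one identity of $2\times 2$ block matrices. No cell decomposition of the unipotent group is needed. The proof also gives two corrections to the printed formula, and we show that both are necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whittaker functions of an unramified principal series of a $p$-adic group are given by the Jacquet integral over a maximal unipotent subgroup $U$. For the general linear group and its metaplectic covers, this integral is a finite sum over combinatorial data.

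For the spherical vector of the group itself, such a sum results from the formulas of Casselman and Shalika \cite{CS80} and Tokuyama \cite{Tok88}. For covers, it was found by Brubaker, Bump, and Friedberg \cite{BBF11} in the setting of Eisenstein series, and by McNamara \cite{McN11} from the local integral.

For Iwahori fixed vectors there are two approaches. Brubaker, Buciumas, Bump, and Gustafsson \cite{BBBG19, BBBG20} derive Demazure-type recursions from intertwining operators, and use Yang-Baxter equations to show that certain lattice models satisfy them. In the non-metaplectic case, Gustafsson and Westerlund \cite{GW25} pass from this ``Gamma'' model to a ``Delta'' model by further Yang-Baxter equations, and the recursions have been extended to quasi-split groups in \cite{FFG26}.

Naprienko \cite{Nap21} computes the integral directly and obtains a sum of Delta type over colored Lusztig data. His proof builds on \cite{McN11} and has the following steps.
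\begin{enumerate}
    \item An algorithm for the Iwahori decomposition gives new coordinates on $U$ and divides $U$ into cells.
    \item The measure, the Hilbert symbols, and the Whittaker character are computed in these coordinates on every cell.
    \item A second change of all the variables factors the integral over a cell.
    \item The factors are evaluated, and all but finitely many cells are discarded.
\end{enumerate}

Most of the work lies in the first three steps, and the purpose of this paper is to do without them. We keep the matrix entries of $U$ as coordinates. Fix the last entry $x$ and integrate over the others to get a function $P(x)$. Conjugation by a diagonal matrix shows that $P$ is homogeneous under units, so the integral over the $x$ of a given valuation is a Gauss sum times one value $P(\varpi^{-m})$. No root of unity arises in computing this value, and it is again an integral of the same kind, with one variable fewer. These statements make up Lemma~\ref{lem:key}. The colored Lusztig data are the branches of the resulting recursion.

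To state the result, let $\widetilde G$ be an $n$-fold cover of $\GL_{r+1}(F)$ as in Appendix~\ref{section:appendix}, and let $W=S_{r+1}$. The Iwahori Whittaker functions are determined by the integrals $\phi_w(\lambda,w';z)$ of \eqref{eq:phi}.

\begin{theorem*}[Theorem~\ref{thm:main}; compare {\cite[Theorem 4.6]{Nap21}}]
For all $\lambda\in\Z^{r+1}$ and $w,w'\in W$,
\[
    \phi_w(\lambda,w';z)=\sum_{\mm\in\LLu(\lambda+\rho,w,w')}\ \prod_{\alpha\in\Phi^+}\G(\mm,\alpha)\,z^{m_\alpha\alpha},
\]
with the contributions $\G(\mm,\alpha)$ of \eqref{eq:contribution}.
\end{theorem*}

This includes every rank, degree, and cover treated in \cite{Nap21}. The proof uses only the standard properties of $\widetilde G$ listed in the appendix. We do not reprove the results of \cite{Nap21} on Iwahori decompositions or lattice models.

\begin{remark}
Read literally, the formula in \cite{Nap21} is incorrect in two places, and the theorem above is the corrected statement. One is a slip in translating the coloring rule to tables. The other occurs only for $n>1$, where certain zero entries must contribute a Gauss sum. Remark~\ref{rem:comparison} describes both changes. Section~\ref{section:examples} shows, without using the theorem, that both are needed.
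\end{remark}

Several ingredients are borrowed. The splitting of $F$ into two ranges by the rank one identity \eqref{eq:rankone} is the basic step of the algorithms in \cite{McN11, Nap21}, and of the folding of alcove walks in \cite{PRS09}. Induction on the rank with rank one factorizations is used for Eisenstein series in \cite{BBF11, BF15}. Our use of \eqref{eq:exchange} is a simple instance of exchange of roots \cite{GRS11}, and in rank one the appearance of Gauss sums is classical; see \cite{KP84}. What we add is the family of integrals \eqref{eq:I}, which is closed under removing a variable, and the use of homogeneity in place of the computation of Hilbert symbols.

\section{Colored data}\label{section:data}

We write $\N=\Z_{\geq0}$. Let $\Phi^+=\{(i,j)\mid 1\leq i<j\leq r+1\}$, where $(i,j)$ stands for $e_i-e_j\in\Z^{r+1}$, and let $\rho=(r,\dots,1,0)$. We regard $\pi\in W$ as a permutation matrix and write $\pi(i)$ for the column of the nonzero entry in row $i$. Thus multiplying $\pi$ on the left by the transposition $\tau_{ij}$ exchanges the \emph{colors} $\pi(i)$ and $\pi(j)$, and multiplying on the left by the long element $w_0$ reverses the list of colors. The notation $\OO,\p,\varpi,q,\psi,\chi,Q$ is fixed in Appendix~\ref{section:appendix}.

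\subsection{Colored Lusztig data}
We read the positive roots in the order
\begin{equation}\label{eq:order}
    (r,r+1),\dots,(1,r+1);\quad (r-1,r),\dots,(1,r);\quad\dots;\quad(1,2).
\end{equation}

\begin{definition}\label{def:coloring}
A \emph{coloring} of $m\in\N^{\Phi^+}$ with input $w'$ and output $w$ is a sequence of moves, one for each root in the order \eqref{eq:order}, which takes $\pi=w'$ to $\pi=w_0w$. The move at $(i,j)$ is one of the following.
\begin{description}
    \item[Stay] Keep $\pi$. This is allowed if $m_{ij}=0$.
    \item[Swap] Replace $\pi$ by $\tau_{ij}\pi$. This is allowed if $m_{ij}>0$ or $\pi(i)>\pi(j)$.
\end{description}
The root $(i,j)$ is \emph{active} if $j=i+1$ or if the move at $(i+1,j)$ is a swap.
\end{definition}

For $m\in\N^{\Phi^+}$ and $\lambda\in\Z^{r+1}$, put
\[
    r_{ij}=\sum_{k\leq i}m_{kj},\qquad
    s_{ij}=\lambda_i-\lambda_{i+1}+\sum_{k>j}m_{i+1,k}-\sum_{k\geq j}m_{ik}.
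\]
Let $\Lu(\lambda+\rho)$ be the set of $m$ with all $s_{ij}\geq-1$. It is finite, since the substitution $a_{ij}=\lambda_i+\rho_i-\sum_{k\geq j}m_{ik}$ identifies it with the set of Gelfand-Tsetlin patterns with top row $\lambda+\rho$. An element $\mm$ of $\LLu(\lambda+\rho,w,w')$, called a \emph{colored Lusztig datum}, is an $m\in\Lu(\lambda+\rho)$ together with a coloring with input $w'$ and output $w$.

\begin{remark}
These are the colorings of \cite[Definition 2.5]{Nap21} for the word $\Delta$ used there. To see this, list the colors just before the move at $(i,j)$ as
\[
    \sigma=\bigl(\pi(r+1),\dots,\pi(j+1),\ \pi(1),\dots,\pi(i),\ \pi(j),\ \pi(i+1),\dots,\pi(j-1)\bigr).
\]
A swap leaves this list unchanged. A stay transposes its adjacent entries $\pi(i)$ and $\pi(j)$, in positions $r+1-j+i$ and $r+2-j+i$. The list starts at $w'$ and ends at $w$.
\end{remark}

\subsection{Contributions}
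Put $\varpi^\infty=0$. For $a\in\Z$, $b\in\Z\cup\{\infty\}$, and $D\in\{\OO,\p\}$, let
\[
    g(a,b)=\int_{\OO^\times}\chi(t)^a\psi(\varpi^bt)\,dt,\qquad v(D,b)=\int_D\psi(\varpi^bt)\,dt.
\]
If $b\geq0$, then $g(a,b)$ is $1-q^{-1}$ for $n\mid a$ and is zero otherwise, while $v(\OO,b)=1$ and $v(\p,b)=q^{-1}$. If $b=-1$, then $g(a,b)$ is a nonzero Gauss sum, equal to $-q^{-1}$ for $n\mid a$, while $v(\OO,b)=0$ and $v(\p,b)=q^{-1}$. If $b<-1$, both integrals vanish, because they vanish on every coset of $\p$.

Set $D_{ij}(\pi)=\OO$ if $\pi(i)<\pi(j)$, and $D_{ij}(\pi)=\p$ otherwise. Then a swap is allowed exactly when $\varpi^{-m_{ij}}\notin D_{ij}(\pi)$.

Let $\mm$ be any $m\in\N^{\Phi^+}$ with a coloring. Put $\bar s_{ij}=s_{ij}$ if $(i,j)$ is active, and $\bar s_{ij}=\infty$ if it is not. The \emph{contribution} of $\alpha=(i,j)$ is
\begin{equation}\label{eq:contribution}
    \G(\mm,\alpha)=\begin{cases}
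        g(Qr_{ij},\bar s_{ij}), &\text{if the move at $\alpha$ is a swap},\\
        v(D_{ij}(\pi),\bar s_{ij}), &\text{if the move at $\alpha$ is a stay at $\pi$}.
    \end{cases}
\end{equation}
For $n=1$ it lies in $\Z[q^{-1}]$.

\begin{remark}\label{rem:comparison}
In Procedure 3.6 and formula (3.3) of \cite{Nap21}, our $\pi(i)$ is the color $a$, our $\pi(j)$ is the buffer color $e$, a swap is the case $c\neq a$, and the active roots form the first block of cases. Formula (3.3) is written for $Q=1$, and the factor $Q$ is inserted in Section 4.1 there. The Gauss sums there use the symbol $(t,\varpi)$, which we read as a complex number through $\varepsilon^{-1}$. With this dictionary, and the values of $g$ and $v$ above, the printed rules agree with ours except in two places.
\begin{enumerate}
    \item They compare $a$ with a neighboring color $b$. It should be compared with $e$, as \cite[Definition 2.5]{Nap21} requires. At active roots $b=e$.
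    \item They assign $1-q^{-1}$ or $-q^{-1}$, that is, $g(0,\bar s_{ij})$, to a swap with $m_{ij}=0$. The correct value is $g(Qr_{ij},\bar s_{ij})$, as for every other swap. The two agree when $n\mid Qr_{ij}$, and so always when $n=1$.
\end{enumerate}
\end{remark}

\section{Computing the Jacquet integral}\label{section:calculation}

Fix $w\in W$. By \eqref{eq:phi}, the coefficient of $z^\nu$ in $\phi_w(\lambda,w';z)$ is $\int_U f_\nu(uw')\psi_\lambda(u)\,du$. The function $f_\nu$ is left invariant under the upper unipotent group $U^+$ and right invariant under the Iwahori subgroup $J$. We place this integral in a larger family.

For $2\leq j\leq r+1$ and $0\leq i<j$, let $U_{ij}\subset U$ be the group of matrices
\[
    u=\begin{pmatrix}A&0\\ \xi&1\end{pmatrix},\qquad \xi=(\xi_1,\dots,\xi_i,0,\dots,0),
\]
in the upper left copy of $\GL_j$, where $A$ is lower unipotent of size $j-1$. For $\pi\in W$ and $b\in\Z\cup\{\infty\}$, define
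\begin{equation}\label{eq:I}
    I_{ij}(\lambda,\nu,\pi,b)=\int_{U_{ij}}f_\nu(u\pi)\,\psi_\lambda(A)\,\psi(\varpi^b\xi_i)\,du.
\end{equation}
We set $\xi_0=0$, so that $I_{0j}$ does not depend on $b$; accordingly, the value of $\lambda_0$ below is immaterial. All integrands have compact support (Section~\ref{section:functions}). By definition,
\begin{equation}\label{eq:ends}
\begin{gathered}
    \phi_w(\lambda,w';z)=\sum_\nu z^\nu\, I_{r,r+1}(\lambda,\nu,w',\lambda_r-\lambda_{r+1}),\\
    I_{0,j+1}(\lambda,\nu,\pi,b)=I_{j-1,j}(\lambda,\nu,\pi,\lambda_{j-1}-\lambda_j),\qquad
    I_{0,2}(\lambda,\nu,\pi,b)=f_\nu(\pi).
\end{gathered}
\end{equation}
It remains to lower $i$ by one. Let $\alpha=(i,j)\in\Phi^+$. Separating the variable $x=\xi_i$ gives
\begin{equation}\label{eq:P}
    I_{ij}(\lambda,\nu,\pi,b)=\int_F P(x)\psi(\varpi^bx)\,dx,\qquad
    P(x)=\int_{U_{i-1,j}}f_\nu(u\,e_{ji}(x)\,\pi)\,\psi_\lambda(A)\,du.
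\end{equation}

\begin{lemma}\label{lem:key}
The function $P$ has the following properties.
\begin{enumerate}
    \item[(a)] If $x\in D_{ij}(\pi)$, then $P(x)=I_{i-1,j}(\lambda,\nu,\pi,\infty)$.
    \item[(b)] If $t\in\OO^\times$, then $P(tx)=\chi(t)^{-Q\nu_j}P(x)$.
    \item[(c)] If $m\in\N$ and $\varpi^{-m}\notin D_{ij}(\pi)$, then
    \[
        P(\varpi^{-m})=q^{-m}\,I_{i-1,j}(\lambda-m\alpha,\ \nu-m\alpha,\ \tau_{ij}\pi,\ \lambda_{i-1}-\lambda_i).
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For such $x$ we have $e_{ji}(x)\pi=\pi e_{\pi(j)\pi(i)}(x)\in\pi J$.

(b) Let $d=d_j(t)$ be the diagonal matrix with $t$ in position $j$ and $1$ elsewhere. Then $e_{ji}(tx)\pi=d\,e_{ji}(x)d^{-1}\pi\in d\,e_{ji}(x)\pi J$. The substitution $u\mapsto dud^{-1}$ preserves $A$ and the measure, and moves $d$ to the far left. There it gives the factor $\chi(t)^{-Q\nu_j}$, by \eqref{eq:torus}.

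(c) Since $m>0$ or $\pi(i)>\pi(j)$, we have $e_{ij}(\varpi^m)\pi\in\pi J$. So the rank one identity \eqref{eq:rankone} gives
\[
    e_{ji}(\varpi^{-m})\,\pi\in e_{ij}(\varpi^m)\,\varpi^{m\alpha}\,\tau_{ij}\pi J.
\]
We move the first two factors to the left of $u\in U_{i-1,j}$, one after the other.

Let $\eta$ be the column vector $\varpi^me_i$ of length $j-1$. On $U_{i-1,j}$ we have $\xi\eta=0$, and therefore
\begin{equation}\label{eq:exchange}
    u\,e_{ij}(\varpi^m)=\begin{pmatrix}A&0\\ \xi&1\end{pmatrix}\begin{pmatrix}1&\eta\\0&1\end{pmatrix}
    =\begin{pmatrix}1&A\eta\\0&1\end{pmatrix}\begin{pmatrix}A(1-\eta\xi)&0\\ \xi&1\end{pmatrix}.
\end{equation}
All four matrices are lower unipotent in the ordered basis $e_1,\dots,e_{i-1},e_j,e_i,\dots,e_{j-1}$, so the identity also holds in $\widetilde G$, by (M1). The first factor on the right lies in $U^+$ and can be dropped. The matrix $1-\eta\xi$ is lower unipotent with inverse $1+\eta\xi$. For fixed $\xi$, the substitution $A\mapsto A(1+\eta\xi)$ preserves the measure and multiplies $\psi_\lambda(A)$ by $\psi_\lambda(1+\eta\xi)$. Hence
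\[
    P(\varpi^{-m})=\int_{U_{i-1,j}}f_\nu(u\,\varpi^{m\alpha}\tau_{ij}\pi)\,\psi_\lambda(A)\,\psi(\varpi^{\lambda_{i-1}-\lambda_i+m}\xi_{i-1})\,du.
\]

Now substitute $u\mapsto\varpi^{m\alpha}u\varpi^{-m\alpha}$. This multiplies the $i-1$ variables in row $i$ by $\varpi^m$. It multiplies the $i-1$ variables in row $j$ and the $j-i-1$ variables in column $i$ by $\varpi^{-m}$. So $du$ is multiplied by $q^{m(j-i-1)}$, and the characters become $\psi_{\lambda-m\alpha}(A)\psi(\varpi^{\lambda_{i-1}-\lambda_i}\xi_{i-1})$. Finally, $f_\nu(\varpi^{m\alpha}u\tau_{ij}\pi)=q^{-m(j-i)}f_{\nu-m\alpha}(u\tau_{ij}\pi)$ by \eqref{eq:torus}.
\end{proof}

\begin{proposition}[Rank one recursion]\label{prop:recursion}
Let $\alpha=(i,j)\in\Phi^+$ and $D=D_{ij}(\pi)$. Then
\begin{align*}
    I_{ij}(\lambda,\nu,\pi,b)={}&v(D,b)\,I_{i-1,j}(\lambda,\nu,\pi,\infty)\\
    &+\sum_{\substack{m\in\N\\ \varpi^{-m}\notin D}}g(-Q\nu_j,b-m)\,I_{i-1,j}(\lambda-m\alpha,\nu-m\alpha,\tau_{ij}\pi,\lambda_{i-1}-\lambda_i).
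\end{align*}
\end{proposition}

\begin{proof}
In \eqref{eq:P}, split $F$ into $D$ and the sets $\varpi^{-m}\OO^\times$ outside $D$. By (a), the integral over $D$ is the first term. By (b), the integral over $\varpi^{-m}\OO^\times$ is $q^m g(-Q\nu_j,b-m)P(\varpi^{-m})$. Now apply (c).
\end{proof}

The two parts of the recursion are the two moves of Definition~\ref{def:coloring}, and iterating it proves the formula.

\begin{theorem}\label{thm:main}
For all $\lambda\in\Z^{r+1}$ and $w,w'\in W$,
\[
    \phi_w(\lambda,w';z)=\sum_{\mm\in\LLu(\lambda+\rho,w,w')}\ \prod_{\alpha\in\Phi^+}\G(\mm,\alpha)\,z^{m_\alpha\alpha}.
\]
\end{theorem}

\begin{proof}
Expand the coefficient of $z^\nu$ by \eqref{eq:ends} and Proposition~\ref{prop:recursion}, taking the roots in the order \eqref{eq:order}. At $(i,j)$, record the first term as a stay with $m_{ij}=0$, and the $m$-th term of the sum as a swap with $m_{ij}=m$. Each branch ends with the factor $f_{\nu-\sum m_\beta\beta}(\pi)$. This is $1$ if $\nu=\sum m_\beta\beta$ and $\pi=w_0w$, and is $0$ otherwise. So finitely many branches survive, and they are the colorings, with input $w'$ and output $w$, of the $m\in\N^{\Phi^+}$ with $\sum m_\beta\beta=\nu$.

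Fix such a branch, and let $I_{ij}(\lambda',\nu',\pi,b)$ be the integral expanded at $\alpha=(i,j)$. To see that the factor acquired at $\alpha$ is $\G(\mm,\alpha)$, we check that $-\nu'_j=r_{ij}$ and $b-m_{ij}=\bar s_{ij}$. The first equality holds because $\nu'$ is the sum of $m_\beta\beta$ over $\alpha$ and the roots after it. If $\alpha$ is not active, it follows a stay, so $b=\infty$. If $\alpha$ is active, then $b$ was set either on passing to the roots $(\,\cdot\,,j)$ or by the swap at $(i+1,j)$. In both cases it is the difference of coordinates $i$ and $i+1$ of the first argument, taken before any root $(\,\cdot\,,j)$ has changed them. Thus
\[
    b=\Bigl(\lambda_i-\sum_{k>j}m_{ik}\Bigr)-\Bigl(\lambda_{i+1}-\sum_{k>j}m_{i+1,k}\Bigr)=s_{ij}+m_{ij}.
\]

It remains to discard the $m\notin\Lu(\lambda+\rho)$, for which we repeat the argument of \cite[Lemma 4.3]{Nap21}. Choose $(i,j)$ with $s_{ij}<-1$ and $j$ minimal. If $(i,j)$ were not active, we would have $j>i+1$ and $m_{i+1,j}=0$, so $s_{i,j-1}=s_{ij}-m_{i,j-1}<-1$, contrary to minimality. Hence $\bar s_{ij}<-1$, and the contribution of $(i,j)$ is zero.
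\end{proof}

\section{Examples}\label{section:examples}

We take $Q=1$ and write a permutation as its list of colors.

\begin{example}
Let $r=1$ and $\lambda=(a,0)$ with $a\geq0$. Put $S=\sum_{m=1}^{a+1}g(m,a-m)(z_1/z_2)^m$. There is a single move, and the theorem gives
\[
    \phi_{w_0}(\lambda,1)=1,\qquad \phi_1(\lambda,1)=S,\qquad \phi_1(\lambda,w_0)=q^{-1},\qquad \phi_{w_0}(\lambda,w_0)=1-q^{-1}+S.
\]
Up to the common factor $z_2^{a+1}$, these are the values in \cite[Section 5]{Nap21}.
\end{example}

The next two examples show that the changes in Remark~\ref{rem:comparison} are necessary.

\begin{example}
Let $r=2$, $\lambda=0$, and $w=w'=(2,1,3)$. Consider the constant term, so that $m=0$. At the root $(1,3)$ the colors in the notation of \cite{Nap21} are $a=2$, $b=1$, $e=3$. Comparing $a$ with $b$ would allow the moves stay, swap, stay, and would give the constant term $(1-q^{-1})q^{-1}$. Definition~\ref{def:coloring} allows no coloring with this output.

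The constant term is indeed zero. The last entry of the bottom row of $uw'$ is $1$, whereas for a matrix in $U^+w_0wJ$ it lies in $\p$. So $f_0(uw')=0$ for all $u\in U$.
\end{example}

\begin{example}
Let $r=2$, $n>1$, $\lambda=0$, $w=1$, and $w'=(1,3,2)$. Consider the coefficient of $z^\nu$ for $\nu=(1,0,-1)$. Then $(m_{23},m_{13},m_{12})$ is $(1,0,1)$ or $(0,1,0)$. The first has the contribution $g(1,0)=0$ at $(1,2)$. The second has one coloring with this output, namely swap, swap, stay. Its weight is
\[
    g(1,0)\,g(1,-1)\,q^{-1}=0
\]
by \eqref{eq:contribution}, but the printed rule gives $(1-q^{-1})\,g(1,-1)\,q^{-1}\neq0$.

The coefficient is indeed zero. If $f_\nu(uw')\neq0$, then the bottom row $(u_{31},1,u_{32})$ of $uw'$ is $\varpi^{-1}$ times the top row of an element of $J$, so $u_{32}\in\OO$. The coefficient is therefore $\int_Uf_\nu(uw')\psi(u_{21})\,du$. By \eqref{eq:torus}, the substitution $u\mapsto d_3(t)ud_3(t)^{-1}$ shows that this integral equals $\chi(t)$ times itself for every $t\in\OO^\times$. Since $\chi$ is nontrivial, it vanishes.
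\end{example}

\appendix
\section{Metaplectic covers and Iwahori Whittaker functions}\label{section:appendix}

This appendix fixes the setting, which is that of \cite{McN11, McN12, Nap21}.

\subsection{Metaplectic covers}
Let $F$ be a non-archimedean local field with integers $\OO$, maximal ideal $\p=\varpi\OO$, and residue field of order $q$. Give $\OO$ volume one, and let $\psi$ be a character of $F$ which is trivial on $\OO$ but not on $\varpi^{-1}\OO$. Assume $n=1$ or $q\equiv1\pmod{2n}$, and fix an embedding $\varepsilon\colon\mu_n\to\C^\times$. Let $(\cdot,\cdot)$ be the $n$-th power Hilbert symbol. Since $-1$ is an $n$-th power, $(\varpi,\varpi)=(\varpi,-1)=1$. The character $\chi(t)=\varepsilon((\varpi,t))$ of $\OO^\times$ has order $n$ and is trivial on $1+\p$.

In $\GL_{r+1}(F)$, let $U^+$ and $U$ be the upper and lower unipotent subgroups, let $K=\GL_{r+1}(\OO)$, and let $J\subset K$ consist of the matrices that are lower triangular modulo $\p$. Write $e_{ij}(x)$ for the elementary matrix with $x$ in position $(i,j)$. Measures on unipotent groups are products of the measures on their matrix entries.

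Let $B$ be a $W$-invariant symmetric integral bilinear form on $\Z^{r+1}$, and put $Q=B(e_1,e_1)-B(e_1,e_2)$. For $\nu$ in the root lattice $L=\{\nu\mid\sum\nu_k=0\}$ we have $B(e_j,\nu)=Q\nu_j$. Let $\widetilde G$ be the central extension of $\GL_{r+1}(F)$ by $\mu_n$ attached to $B$. We use the following standard facts; see \cite[Sections 3--4]{McN12}, \cite[\S6]{Ste68}, and \cite[\S9]{Mil71}.
\begin{enumerate}
    \item[(M1)] Unipotent elements have canonical lifts, which are compatible with conjugation and multiplicative on each conjugate of $U$. The cover splits over $K$, and the splitting agrees with these lifts on $e_{ij}(\OO)$. We identify unipotent elements and elements of $K$ with their lifts.
    \item[(M2)] Lifts of diagonal matrices satisfy $x^\lambda y^\mu=(x,y)^{B(\lambda,\mu)}y^\mu x^\lambda$.
    \item[(M3)] Put $\omega_{ij}(x)=e_{ij}(x)e_{ji}(-x^{-1})e_{ij}(x)$ and $h_{ij}(x)=\omega_{ij}(x)\omega_{ij}(1)^{-1}$. Then we have $h_{ij}(x)h_{ij}(y)=(x,y)^Qh_{ij}(xy)$, and $h_{ik}(x)=h_{jk}(x)h_{ij}(x)$ for distinct $i,j,k$.
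\end{enumerate}

For $\nu=\sum c_k(e_k-e_{k+1})\in L$, put $\varpi^\nu=\prod h_{k,k+1}(\varpi^{c_k})$. As $(\varpi,\varpi)=(\varpi,-1)=1$, facts (M2) and (M3) show that $\nu\mapsto\varpi^\nu$ is a homomorphism. They also show, for $\alpha=e_i-e_j$, that $\varpi^{m\alpha}=h_{ij}(\varpi^m)$ and $\omega_{ij}(-\varpi^m)=\varpi^{m\alpha}\omega_{ij}(-1)$. The definition of $\omega_{ij}(-\varpi^m)$ now reads
\begin{equation}\label{eq:rankone}
    e_{ji}(\varpi^{-m})=e_{ij}(\varpi^m)\,\varpi^{m\alpha}\,\omega_{ij}(-1)\,e_{ij}(\varpi^m).
\end{equation}
Here $\omega_{ij}(-1)\in K$ is $\tau_{ij}$ times a diagonal matrix of signs.

\subsection{Iwahori Whittaker functions}\label{section:functions}
The elements of $\widetilde G$ with unit determinant form the disjoint union of the sets $\mu_nU^+\varpi^\nu\pi J$, for $\nu\in L$ and $\pi\in W$. Fix $w\in W$. For $\nu\in L$, define
\[
    f_\nu(\zeta\,u^+\varpi^\nu w_0w\,k)=\varepsilon(\zeta)\,q^{-\langle\rho,\nu\rangle},\qquad \zeta\in\mu_n,\quad u^+\in U^+,\quad k\in J,
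\]
and let $f_\nu$ vanish elsewhere. This is well defined by (M1). The elements $\varpi^\mu$ with $\mu\in L$, and $d_j(t)=t^{e_j}\in K$ with $t\in\OO^\times$, normalize $U^+$. Hence, using (M2) for the second formula,
\begin{equation}\label{eq:torus}
    f_\nu(\varpi^\mu\gamma)=q^{-\langle\rho,\mu\rangle}f_{\nu-\mu}(\gamma),\qquad
    f_\nu(d_j(t)\gamma)=\chi(t)^{-Q\nu_j}f_\nu(\gamma),\qquad\gamma\in\widetilde G.
\end{equation}

For fixed $\gamma$, the function $u\mapsto f_\nu(u\gamma)$ on $U$ has compact support. Indeed, for $a>b$ the entry $u_{ab}$ is the minor of $u$ in rows $a,\dots,r+1$ and columns $b,a+1,\dots,r+1$. This minor is left $U^+$-invariant, so it is bounded on $U^+C$ for every compact set $C$.

On elements of unit determinant, $\sum_\nu z^\nu f_\nu$ is the function called $f_w$ in \cite[Appendix A]{Nap21}: the standard Iwahori fixed vector of the principal series with parameter $z$, composed with the averaged functional. For a lower unipotent matrix $A$ of size at most $r+1$, put $\psi_\lambda(A)=\psi\bigl(\sum_k\varpi^{\lambda_k-\lambda_{k+1}}A_{k+1,k}\bigr)$. Up to a normalizing factor, the value of the Iwahori Whittaker function at $\varpi^{-\lambda}w'$ is
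\begin{equation}\label{eq:phi}
    \phi_w(\lambda,w';z)=\int_Uf_w(uw')\psi_\lambda(u)\,du=\sum_{\nu\in L}z^\nu\int_Uf_\nu(uw')\psi_\lambda(u)\,du.
\end{equation}
The Jacquet integral converges absolutely for $|z_1|<\dots<|z_{r+1}|$, which justifies the second equality there. For other $z$ it is defined by analytic continuation.

\end{document}
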